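\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{cite,amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A Sharp Threshold for Randomized Non-Adaptive\\ Shortest Path Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A non-adaptive relaxation algorithm for single-source shortest paths commits to a sequence of edge relaxations before it sees the edge weights. We study how long this sequence must be when it may be chosen at random. For all $n\le m\le n(n-1)$, we find a graph with $n$ vertices and $m$ edges on which $\Omega(mn)$ steps are needed, even to succeed with exponentially small probability. This removes the logarithmic factor from a lower bound of Eppstein and matches the Bellman--Ford algorithm at every density. When $m/n\to\infty$, we prove upper and lower bounds with the same leading constant. There is a computable constant $\rho\in[\frac14,\frac13]$, independent of the density, such that $(\rho+\eps)mn$ steps succeed with high probability on every graph, while $(\rho-\eps)mn$ steps fail with high probability on almost every graph, and on the complete graph.
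\end{abstract}

\section{Introduction}

The Bellman--Ford algorithm~\cite{Bel} finds the distances from a source $s$ in a weighted directed graph without negative cycles. It keeps a tentative distance for each vertex, initially zero at $s$ and infinite elsewhere. Its only operation is to \emph{relax} an edge $u\to v$: the tentative distance of $v$ is lowered to that of $u$ plus the weight of the edge, if this is an improvement. On a graph with $n$ vertices and $m$ edges, $n-1$ passes through the edges make all distances correct. In this form the algorithm is \emph{non-adaptive}, because its sequence of relaxations depends only on the unweighted graph and the source.

A \emph{randomized} non-adaptive algorithm with $L$ steps is a probability distribution on sequences of at most $L$ edges, again depending only on the graph and the source. Its \emph{success probability} is the probability that all distances come out correct, for the least favorable weights. Deterministic algorithms are a special case. Randomization is known to save a constant factor on complete graphs. We ask whether it can save more on graphs with fewer edges, where a shortest path has fewer ways to continue and might be easier to anticipate. Our input graphs have no loops or parallel edges, but may have edges in both directions between two vertices.

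\subsection{Known Bounds}

Yen~\cite{Yen} ordered the edges within each pass so that $(\frac12+o(1))mn$ steps suffice. Bannister and Eppstein~\cite{BanEpp} randomized this order, and obtained success probability $1-o(1)$ with $(\frac13+o(1))mn$ steps.

The closest earlier work is that of Eppstein~\cite{Epp}. For all $n\le m\le n(n-1)$, he used non-blocking networks to construct graphs on which deterministic and high-probability randomized algorithms need $\Omega(mn/\log n)$ steps. His bound becomes $\Omega(mn)$ when $m=\Omega(n^{1+\eps})$, and he asked whether the logarithmic gap for sparse graphs can be closed. For complete graphs he proved lower bounds of $(\frac16-o(1))n^3$ for deterministic algorithms and $(\frac1{12}-o(1))n^3$ for randomized ones. Hu and Kozma~\cite{HuKoz} raised the deterministic bound for complete graphs to the optimal $(\frac12-o(1))n^3$.

\subsection{New Bounds}

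We prove the following.
\begin{itemize}
\item There is a constant $c>0$ such that, for all $n\le m\le n(n-1)$, some graph with $n$ vertices and $m$ edges forces every algorithm with $cmn$ steps to have success probability at most $e^{-cn}$ (Theorem~\ref{thm:all}). This answers Eppstein's question.
\item There is a constant $\rho$, defined by formula~\eqref{eq:rho} below, such that for every fixed $\eps>0$, success probability $1-o(1)$ can be achieved with $(\rho+\eps)mn$ steps on all graphs with $m/n\to\infty$ (Theorem~\ref{thm:upper}).
\item This constant is optimal at every density, however slowly $m/n$ grows. With $(\rho-\eps)mn$ steps, the success probability is $o(1)$ on every graph whose edges are evenly distributed, provided that the source can reach enough of the graph (Theorem~\ref{thm:sharp}). This includes the complete graph and almost every graph with $n$ vertices and $m$ edges.
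\end{itemize}

The lower bounds use only the weights zero and one. We do not determine the numerical value of $\rho$. We show that it is computable and that $\frac14\le\rho\le\frac13$.

\subsection{Related Work}

Relaxation sequences have also been studied in other settings.
\begin{itemize}
\item Sequences that contain every simple path of a graph appear in data flow analysis, as Kennedy's edge listings~\cite{Ken}. Markowsky and Tarjan~\cite{MarTar} proved an $\Omega(n\log n)$ lower bound for the analogous sequences of vertices in graphs of bounded degree.
\item Atalig et al.~\cite{Ata} extended the $\Omega(n^3)$ bound for complete graphs to adaptive algorithms that may make certain comparisons between weights and tentative distances. Unrestricted algorithms can be much faster than Bellman--Ford~\cite{Fin,Hai}.
\item Frisk et al.~\cite{Fri} show that iterative evaluation is optimal among relaxation algorithms for linear Datalog programs over stable semirings. They use a counting argument to bound the length of schedules that cover all paths. We also count paths, but must handle schedules that cover only a small fraction of them.
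\end{itemize}

\section{Lower Bound for All Densities}

A sequence of edges \emph{contains} a walk if the edges of the walk, in order, form a subsequence of it. Paths are always simple. If a relaxation sequence contains a shortest path to $v$, then it computes the distance to $v$ correctly. For lower bounds we use the converse, as in~\cite{Epp,HuKoz}.

\begin{definition}
A graph with source $s$ is \emph{$(L,\delta)$-hard} if there is a random path starting at $s$ such that each fixed sequence of at most $L$ edges contains it with probability at most $\delta$.
\end{definition}

\begin{lemma}\label{lem:hard}
On an $(L,\delta)$-hard graph, every randomized non-adaptive algorithm with $L$ steps has success probability at most $\delta$, even for weights in $\{0,1\}$.
\end{lemma}

\begin{proof}
By averaging, some path $Q$ from $s$ is contained in the algorithm's sequence with probability at most $\delta$. Give weight zero to the edges of $Q$ and weight one to the others. Every finite tentative distance is the length of a walk from $s$ contained in the sequence, and $Q$ is the only walk of length zero from $s$ to the end of $Q$.\qed
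\end{proof}

Adding vertices or edges preserves hardness. Our hard graphs come from the following condition, in which $e(X,Y)$ counts the edges from $X$ to $Y$.

\begin{definition}
A graph with $n$ vertices and $m$ edges is \emph{$\lambda$-uniform} if
\[
\bigl|e(X,Y)-m|X||Y|/n^2\bigr|\le\lambda m
\]
for all vertex sets $X$ and $Y$, not necessarily disjoint.
\end{definition}

\begin{lemma}\label{lem:random}
A uniformly random graph with $n$ vertices and $m$ edges is $3\sqrt{n/m}$-uniform with probability at least $1-2\cdot4^ne^{-8n}$.
\end{lemma}

\begin{proof}
The variable $e(X,Y)$ is hypergeometric, with mean $m(|X||Y|-|X\cap Y|)/(n(n-1))$. This is within $m/n\le\sqrt{mn}$ of $m|X||Y|/n^2$. By Hoeffding's inequality~\cite{Hoe}, a deviation of $2\sqrt{mn}$ from the mean has probability at most $2e^{-8n}$. There are $4^n$ pairs $(X,Y)$.\qed
\end{proof}

We need two known tools. The first turns uniformity into a spectral bound by deleting a few vertices. This use of Grothendieck's inequality follows Alon et al.~\cite{Alo}. We write $\|\cdot\|$ for the spectral norm, and $J$ and $\one$ for the all-ones matrix and vector.

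\begin{lemma}\label{lem:clean}
Let $G$ be $\lambda$-uniform and let $d=m/n$. There is a set $U$ of at least $(1-4\sqrt\lambda)n$ vertices, each of in-degree and out-degree at most $(1+\sqrt\lambda)d$, such that the adjacency matrix $A$ of $G[U]$ satisfies $\|A-\frac dnJ\|\le8\sqrt\lambda\,d$.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices of out-degree above $(1+\sqrt\lambda)d$. Uniformity, applied to $X$ and the whole vertex set, gives $|X|\le\sqrt\lambda\,n$. Delete $X$, and do the same for in-degrees.

Grothendieck's theorem in its factorization form (see~\cite{Pis}) states that, if a real matrix $M$ has $|x^TMy|\le\beta$ for all vectors $x,y$ with entries $\pm1$, then there are probability vectors $\mu,\mu'$ with
\[
|x^TMy|\le2\beta\Bigl(\sum_v\mu_vx_v^2\Bigr)^{1/2}\Bigl(\sum_v\mu'_vy_v^2\Bigr)^{1/2}
\]
for all real $x,y$. Apply it to the adjacency matrix of $G$ minus $\frac dnJ$, for which uniformity allows $\beta=4\lambda m$. Delete the at most $2\sqrt\lambda\,n$ vertices at which $\mu$ or $\mu'$ exceeds $1/(\sqrt\lambda\,n)$. The remaining submatrix has norm at most $8\lambda m/(\sqrt\lambda\,n)$.\qed
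\end{proof}

\begin{lemma}[Ben-Eliezer, Krivelevich, and Sudakov~\cite{BKS}]\label{lem:dfs}
If a directed graph on $R\ge 2a$ vertices has an edge from $X$ to $Y$ for all disjoint sets $X,Y$ of size $a$, then it has a path with at least $R-2a+2$ vertices.
\end{lemma}

\begin{proof}
Run a depth-first search until the finished vertices and the unvisited vertices are equal in number. No edge leads from the former to the latter, so each set has size at most $a-1$. The other vertices are on the stack, and form a path.\qed
\end{proof}

The next lemma drives both of our lower bounds. We choose a long path from a sparse random subgraph, so that no particular path is likely to be chosen. We then count the paths that a short sequence can keep up with, using matrix norms as in the analysis of walks on expanders~\cite{AKS}. Say that a list $F_1,\dots,F_h$ of edge sets \emph{tracks} some edges of a walk if these edges, taken in their order along the walk, belong to sets $F_{j_1},F_{j_2},\dots$ with $j_1\le j_2\le\cdots$.

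\begin{lemma}\label{lem:track}
For every $0<\eps<\frac12$ there are $\alpha\in(0,\eps/4]$ and $\Delta_0$ with the following property. Suppose that a directed graph on $R$ vertices, possibly with loops, has adjacency matrix $A$ with $\|A-\frac\Delta RJ\|\le\alpha\Delta$, where $\Delta\ge\Delta_0$. Then it has a random path with at least $(1-\eps)R$ vertices such that each fixed list of at most $R/\eps$ sets, of at most $\alpha R\Delta$ edges each, tracks $\eps R$ or more edges of the path with probability at most $e^{-R}$.
\end{lemma}

\begin{proof}
We have $(1-\alpha)\Delta\le\|A\|\le R$, so by choosing $\Delta_0$ large we may assume that $R$ is large. Put $C=24/\eps^2$ and $a=\lceil\eps R/2\rceil$, and keep each edge independently with probability $C/\Delta$. Sets $X,Y$ of size $a$ have
\[
e(X,Y)\ge\Delta a^2/R-\alpha\Delta a\ge\eps^2R\Delta/8.
\]
The kept edges therefore satisfy the hypothesis of Lemma~\ref{lem:dfs}, except with probability at most $4^Re^{-3R}\le\frac12$. Condition on this hypothesis, and select any path of kept edges that has exactly $\ell=\lceil(1-\eps)R\rceil-1$ edges. Each particular path is selected with probability at most $2(C/\Delta)^\ell$.

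Let $B$ be the adjacency matrix of one set in the list, and write $A_0=\frac\Delta RJ$. Then $\|B\|\le\|A\|\le2\Delta$ and $\|A_0BA_0\|\le(\Delta/R)^2(\alpha R\Delta)R=\alpha\Delta^3$. Hence
\[
\|ABA\|\le\|A_0BA_0\|+\|A_0B(A-A_0)\|+\|(A-A_0)BA\|\le7\alpha\Delta^3\le\alpha(2\Delta)^3.
\]

If $\eps R$ edges of a path are tracked, we can choose $g=\lceil\eps R/4\rceil$ of them, neither first nor last on the path, whose positions differ pairwise by at least three. There are at most $2^R$ choices for these positions, and at most $2^{R+R/\eps}$ choices for the nondecreasing indices of their sets. For each choice, the number of corresponding walks is $\one^TM\one$, where $M$ is a product of $g$ factors of the form $ABA$ and $\ell-3g$ factors $A$. This number is at most $R\alpha^g(2\Delta)^\ell$. The probability in the lemma is thus at most
\[
2R\cdot2^{2R+R/\eps}(2C)^R\alpha^{\eps R/4},
\]
which is at most $e^{-R}$ when $\alpha$ is small enough in terms of $\eps$.\qed
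\end{proof}

\begin{theorem}\label{thm:all}
There is a constant $c>0$ such that, for all $n\le m\le n(n-1)$, some graph with $n$ vertices and $m$ edges is $(cmn,e^{-cn})$-hard. In particular, deterministic and high-probability randomized non-adaptive algorithms need $\Omega(mn)$ steps on this graph.
\end{theorem}

\begin{proof}
Take $\alpha$ and $\Delta_0$ from Lemma~\ref{lem:track} with $\eps=\frac14$. Let $\lambda=(\alpha/16)^2$, and fix an integer $d_0\ge\max(9/\lambda^2,2\Delta_0)$. We may assume that $n$ is large: for bounded $n$ we can make $cmn<1$, and then one edge out of the source suffices. Put
\[
n'=\lfloor n/(d_0+1)\rfloor,\qquad m'=\min\bigl(m-n',\,n'(n'-1)\bigr),\qquad d=m'/n'.
\]
Then $n'=\Omega(n)$, $m'=\Omega(m)$, and $d\ge d_0$. By Lemma~\ref{lem:random} there is a $\lambda$-uniform graph with $n'$ vertices and $m'$ edges. Add a source with an edge to each of its vertices, and then add vertices and edges arbitrarily to reach the totals $n$ and $m$.

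Lemma~\ref{lem:clean}, applied to the uniform graph, gives a set $U$ of size $R\ge n'/2$. The subgraph on $U$ satisfies the hypothesis of Lemma~\ref{lem:track} with $\Delta=dR/n'\ge d/2$. Prefix the random path from that lemma with an edge from the source. A sequence of at most $R\lfloor\alpha R\Delta\rfloor=\Omega(mn)$ edges can be cut into $R$ blocks of length at most $\alpha R\Delta$. If it contains the path, then its blocks track all edges of the path within $U$, and there are at least $R/4$ of these. This has probability at most $e^{-R}=e^{-\Omega(n)}$.\qed
\end{proof}

When $m$ is very close to $n$, such graphs must have vertices that the source cannot reach. The answer without unreachable vertices follows easily.

\begin{corollary}
For graphs in which the source can reach every vertex, the worst-case number of steps of the best deterministic or high-probability randomized algorithm is $\Theta\bigl(m\min(n,m-n+2)\bigr)$.
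\end{corollary}

\begin{proof}
Let $x=m-n+1$. For the upper bound, make $\min(n,x+1)$ passes, each of which relaxes a spanning tree directed away from the source, top-down, and then the other $x$ edges.

For $x<2$, the lower bound holds because each vertex other than the source needs a relaxation. Otherwise let $n_0=\min(n,x)$ and $\ell=\lfloor n/n_0\rfloor$. Take the graph of Theorem~\ref{thm:all} with $n_0$ vertices and $x$ edges, delete its unreachable vertices, and subdivide each edge into $\ell$ edges. The result has at most $n$ vertices, and at most $x$ edges outside a spanning tree. Attach leaves to the source and then add edges, to reach the totals $n$ and $m$. In a sequence of length at most $\ell cxn_0$, there is an $i$ such that the $i$th parts of the subdivided edges occur at most $cxn_0$ times in all. These occurrences, read as original edges, contain a path whenever the whole sequence contains its subdivision. So the graph is $(\ell cxn_0,e^{-2c})$-hard, and $\ell xn_0\ge xn/2=\Omega\bigl(m\min(n,x+1)\bigr)$.\qed
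\end{proof}

\section{Upper Bound for Arbitrary Graphs}

The leading constant comes from a problem about words. Let $x_0,x_1,\dots$ be independent uniformly random \emph{colors} in $[k]=\{1,\dots,k\}$. For a word $\tau$ over the alphabet $[k]^2$, define its \emph{progress} $Z(\tau)$ to be the largest $z\ge0$ such that $(x_0,x_1),\dots,(x_{z-1},x_z)$ is a subsequence of $\tau$. Set
\begin{equation}\label{eq:rho}
r(\tau)=\frac{|\tau|/k^2+2}{\E Z(\tau)+2},\qquad\rho=\inf_{k,\tau}r(\tau).
\end{equation}
The empty word shows that $\rho\le1$. The additive twos account for the cost and benefit of restarting with fresh colors. Let $\omega$ be a word that lists the whole alphabet, and then lists it again.

\begin{lemma}\label{lem:restart}
Let $\tau_1,\dots,\tau_h$ be words over $[k]^2$, and let $Z_1,\dots,Z_h$ be independent, with $Z_j$ distributed as $Z(\tau_j)$. Then, in the sense of stochastic domination,
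\[
Z(\tau_1\cdots\tau_h)\le\sum_j(Z_j+2)\le Z(\tau_1\omega\cdots\tau_h\omega).
\]
\end{lemma}

\begin{proof}
After each $\tau_j$ insert two wildcards, each able to match any one letter. The progress of the resulting word lies between the two outer quantities, and can be found by greedy matching. The event that $\tau_1$ matches exactly $z$ pairs depends only on $x_0,\dots,x_{z+1}$. The wildcards match the next two pairs, so $\tau_2$ starts on the fresh colors $x_{z+2},x_{z+3},\dots$. Repeating this argument shows that the progress is distributed as the middle sum.\qed
\end{proof}

The pairs $(x_0,x_1),(x_2,x_3),\dots$ are independent uniform letters. A union bound over the positions of the first $i$ of them gives
\begin{equation}\label{eq:tail}
\Pr[Z(\tau)\ge2i]\le\binom{|\tau|}{i}k^{-2i}\le\frac{B^i}{i!}\qquad\text{whenever }|\tau|\le Bk^2.
\end{equation}
Their independence also lets us apply Eppstein's argument on alternate edges~\cite{Epp}.

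\begin{lemma}\label{lem:quarter}
$\rho\ge\frac14$.
\end{lemma}

\begin{proof}
Match only these independent letters greedily in $\tau$, and let $Y$ be the number matched, so that $Z(\tau)\le2Y$. Charge each attempted match the distance to the next occurrence of its letter, capped at $k^2$, and charge $k^2$ if there is no such occurrence. Different letters have different next occurrences, so each charge has conditional expectation at least $k^2/2$. The $Y+1$ charges total at most $|\tau|+k^2$. Therefore $\E Z(\tau)+2\le2\E(Y+1)\le4(|\tau|/k^2+1)$.\qed
\end{proof}

\begin{proposition}
The constant $\rho$ can be computed to any given accuracy.
\end{proposition}

\begin{proof}
We bound the loss from restricting the length and the alphabet. Fix an integer $B\ge1$ and a word $\tau$ over $[k]^2$. Cut $(\tau\omega)^h$ into as few pieces of length at most $Bk^2$ as possible, apply both halves of Lemma~\ref{lem:restart}, and let $h\to\infty$. This shows that some word $\tau'$ of length at most $Bk^2$ has $\E Z(\tau')+2\ge B/r(\tau)$, and hence $r(\tau')\le(1+2/B)r(\tau)$.

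Next choose a uniformly random map $[k']\to[k]$, and form $\tau''$ by replacing each letter of $\tau'$ with all pairs of distinct colors that map to it. Averaging over the map, we have $\E|\tau''|/k'^2\le|\tau'|/k^2$ and $\Pr[Z(\tau'')\ge i]\ge(1-i^2/k')\Pr[Z(\tau')\ge i]$. By~\eqref{eq:tail}, the expected progress drops by at most $C_B/k'$, where $C_B=\sum_ii^2B^{\lfloor i/2\rfloor}/\lfloor i/2\rfloor!$. For $k'>C_B$, some map therefore gives $r(\tau'')\le r(\tau')/(1-C_B/k')$.

Shorten $\tau''$ as in the first step. It follows that the minimum of $r$ over the finitely many words of length at most $Bk'^2$ over $[k']^2$ is within a factor $(1+2/B)^2/(1-C_B/k')$ of $\rho$.\qed
\end{proof}

\begin{theorem}\label{thm:upper}
Fix $\eps>0$. On any sequence of graphs with $m/n\to\infty$, there is a randomized non-adaptive algorithm with $(\rho+\eps)mn$ steps and success probability $1-o(1)$.
\end{theorem}

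\begin{proof}
Fix $k$, $\tau$, and $\eta>0$ with $(1+\eta)^2r(\tau)<\rho+\eps$, and let $h=\lceil(1+\eta)n/(\E Z(\tau)+2)\rceil$. Color the vertices independently and uniformly from $[k]$. For each letter $(x,y)$ of $(\tau\omega)^h$ in turn, relax all edges from color $x$ to color $y$.

The colors along any fixed path are independent. By Lemma~\ref{lem:restart} and Hoeffding's inequality, the sequence contains that path with probability $1-e^{-\Omega(n)}$. A union bound over one shortest path to each reachable vertex shows that all distances are correct with probability $1-o(1)$.

The number of edges with a given pair of colors has mean $m/k^2$. Its variance is at most $4mn=o(m^2)$, because each edge shares an endpoint with at most $4n$ edges. So with probability $1-o(1)$ all these numbers are at most $(1+\eta)m/k^2$. The length of the sequence is then at most $h(|\tau|/k^2+2)(1+\eta)m\le(\rho+\eps)mn$ for large $n$. Truncate the sequence if it is longer.\qed
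\end{proof}

\section{Matching Lower Bound for Uniform Graphs}

The definition of $\rho$ concerns a walk that can move from any color to any other and can repeat colors. A path in a sparse graph can do neither. We bridge this difference in three stages. First we show that short walks in a uniform graph are no easier to contain than walks on colors. Then we cover almost all vertices by disjoint short paths, each of which looks like a random walk. Finally we join these paths using Lemma~\ref{lem:track}.

We begin by turning the expectation in~\eqref{eq:rho} into a tail bound.

\begin{lemma}\label{lem:dense}
Fix $0<\eps<\rho$. If $b$ is large enough in terms of $\eps$, then for every $k$, every word $\tau$ over $[k]^2$ of length at most $(\rho-\eps)bk^2$ has $\Pr[Z(\tau)\ge b]\le b^{-5}$.
\end{lemma}

\begin{proof}
Choose an integer $B$ with $(\rho-\eps)(1+2/B)\le\rho-\eps/2$. Cut $\tau$ into $h=\lceil(\rho-\eps)b/B\rceil$ pieces of length at most $Bk^2$. By Lemma~\ref{lem:restart}, $Z(\tau)$ is dominated by a sum of independent variables $Y_j=Z_j+2$. By~\eqref{eq:rho}, the sum has mean at most $h(B+2)/\rho\le(1-\eps/2)b+O(1)$. By~\eqref{eq:tail}, $\E[Y_j^2e^{Y_j}]\le C$ for a constant $C$ depending only on $B$, so $\E e^{tY_j}\le\exp(t\E Y_j+Ct^2)$ for $0<t\le1$. Markov's inequality gives
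\[
\Pr[Z(\tau)\ge b]\le\exp\bigl(-t\eps b/2+Ct^2h+O(1)\bigr).
\]
For a small fixed $t$ this is $e^{-\Omega(b)}$, with constants depending only on $\eps$.\qed
\end{proof}

For the next two lemmas, let $H$ range over a sequence of graphs with $N$ vertices, in-degrees and out-degrees at most $D$, and adjacency matrix $A$, such that
\begin{equation}\label{eq:H}
D\to\infty\qquad\text{and}\qquad\bigl\|A-\tfrac DNJ\bigr\|=o(D).
\end{equation}
In particular, $e(X,Y)=D|X||Y|/N+o(ND)$, uniformly in $X$ and $Y$. Limits and the word ``eventually'' refer to this sequence, with the other parameters fixed.

The first lemma replaces $H$ by a dense model. This is a familiar strategy for sparse pseudorandom graphs~\cite{CFZ}, and our partition plays the role of a weak regularity partition~\cite{FriKan}. An additional step is needed here, to recover the order of relaxations that occur close together.

\begin{lemma}\label{lem:walks}
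Fix $0<\eps<\rho$, and fix $b$ large enough in terms of $\eps$. Eventually, every sequence $\sigma$ of at most $(\rho-\eps)bND$ edges contains at most $b^{-4}ND^b$ of the $b$-edge walks of $H$.
\end{lemma}

\begin{proof}
Let $b\ge2$ satisfy Lemma~\ref{lem:dense} for $\eps/2$. We will choose a large integer $K$ in terms of $b$, and then a small $\eta>0$. Cut $\sigma$ into $K$ consecutive \emph{slots}, each of length at most $bND/K$. Label each edge of $H$ by the set $S\subseteq[K]$ of slots in which it occurs. Call a sequence of labels $S_1,\dots,S_b$ \emph{feasible} if there are $j_1\le\dots\le j_b$ with $j_i\in S_i$. Every walk contained in $\sigma$ has feasible labels. Let $W$ be the number of $b$-edge walks with feasible labels, divided by $ND^b$. We show that $W\le b^{-4}$.

\smallskip\noindent\emph{Grouping the vertices.}
Let $P_S$ be the adjacency matrix of the edges labeled $S$, divided by $D$. The walks with labels $S_1,\dots,S_b$ number $ND^b$ times the average entry of $P_{S_1}\cdots P_{S_b}\one$. All vectors of the form $P_{S_i}\cdots P_{S_b}\one$ have entries in $[0,1]$. Partition the vertices into nonempty classes so that each of these vectors varies by at most $\eta$ within each class. This requires a number of classes bounded in terms of $b$, $K$, and $\eta$.

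Let $\Pi$ be the operator that averages a vector within each class. Neither $\Pi$ nor $P_S$ increases the maximum norm. Inserting the operators $\Pi$ one at a time, from the left, therefore gives
\[
\bigl\|\Pi P_{S_1}\Pi P_{S_2}\cdots\Pi P_{S_b}\one-P_{S_1}\cdots P_{S_b}\one\bigr\|_\infty\le b\eta.
\]
Write $e_S(C,C')$ for the number of edges labeled $S$ from class $C$ to class $C'$. The average entry of the first vector is the sum, over all classes $C_0,\dots,C_b$, of
\begin{equation}\label{eq:model}
\prod_{i=0}^b\frac{|C_i|}N\prod_{i=1}^bw_{S_i}(C_{i-1},C_i),\qquad\text{where }w_S(C,C')=\frac{Ne_S(C,C')}{D|C||C'|}.
\end{equation}

\smallskip\noindent\emph{Passing to colors.}
Define a probability distribution on labels by $\tilde w_S(C,C')=e_S(C,C')/e(C,C')$, putting all its mass on the empty label if $e(C,C')=0$. Because the number of classes is bounded,
\[
\kappa:=\sum_{C,C',S}\frac{|C||C'|}{N^2}\bigl|w_S(C,C')-\tilde w_S(C,C')\bigr|
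=\sum_{C,C'}\Bigl|\frac{e(C,C')}{ND}-\frac{|C||C'|}{N^2}\Bigr|=o(1),
\]
uniformly in $\sigma$. Replace $w$ by $\tilde w$ in~\eqref{eq:model}, one factor at a time from the left. The $i$th replacement changes these products by at most $\kappa$ in total absolute value, summed over all classes and labels. Indeed, the sum over the later variables is at most one, by the bound on out-degrees, and the sum over the earlier variables is exactly one.

We can realize the new products exactly with independent colors. Let $M$ be a common multiple of the nonzero numbers $e(C,C')$. Use as colors the $k=NM$ pairs $(v,z)$, with $v$ a vertex of $H$ and $z\in\mathbb Z_M$. Label the letter $((v,z),(v',z'))$ as a function of the classes $C,C'$ of $v,v'$ and of the residue $z'-z$, so that a fraction $\tilde w_S(C,C')$ of the residues receive label $S$. For independent colors $x_0,\dots,x_b$, the successive differences of residues are uniform, and independent of each other and of the vertices. The joint distribution of classes and labels is thus~\eqref{eq:model} with $\tilde w$ in place of $w$. Consequently,
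\begin{equation}\label{eq:feasible}
W\le\Pr[x_0,\dots,x_b\text{ has feasible labels}]+2^{Kb}b\eta+b\kappa.
\end{equation}

\smallskip\noindent\emph{Ordering each slot.}
Let $L_j$ be the set of letters whose label includes $j$. Then $|L_j|/k^2$ is at most $\kappa$ plus the length of slot $j$ divided by $ND$. Eventually this is at most $\theta=2b/K$. Call a color a \emph{hub} for $j$ if it is the first coordinate of more than $\theta^{1/3}k$ letters of $L_j$. There are at most $\theta^{2/3}k$ such hubs. Form a word $\tau$ by listing $L_1,\dots,L_K$ in turn, placing last within each $L_j$ the letters whose first coordinate is a hub for $j$. Eventually $|\tau|/k^2\le(\rho-\eps)b+K\kappa\le(\rho-\eps/2)b$.

Suppose that $j_1\le\dots\le j_b$ show the labels of $x_0,\dots,x_b$ to be feasible. The corresponding positions in $\tau$ increase strictly, unless $j_i=j_{i+1}=j$ for some $i$ and $j$ such that either
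\begin{itemize}
\item $(x_{i-1},x_i)$ and $(x_i,x_{i+1})$ are in $L_j$, and $x_i$ is not a hub for $j$; or
\item $x_{i-1}$ and $x_i$ are both hubs for $j$.
\end{itemize}
For given $i$ and $j$, each of these two events has probability at most $\theta^{4/3}$. By Lemma~\ref{lem:dense} and~\eqref{eq:feasible},
\[
W\le b^{-5}+2bK(2b/K)^{4/3}+2^{Kb}b\eta+b\kappa.
\]
Choosing $K$ large and then $\eta$ small makes this eventually less than $b^{-4}$.\qed
\end{proof}

\begin{lemma}\label{lem:segments}
Fix $b\ge1$ and let $q=b+1$. There is a random family of vertex-disjoint $b$-edge paths in $H$ that includes each particular path with probability at most $1/(qD^b)$, and that with probability $1-o(1)$ has $(1+o(1))N/q$ members.
\end{lemma}

\begin{proof}
Assign the vertices independently and uniformly to layers $V_0,\dots,V_b$. Let $H_i$ be the bipartite graph of edges from $V_{i-1}$ to $V_i$, and put $\chi=\lceil D/q+D^{2/3}\rceil$. Discard the edges of $H_i$ that have an endpoint of degree greater than $\chi$ in $H_i$. By Chebyshev's inequality, an edge that belongs to $H_i$ is discarded with conditional probability $O(D^{-1/3})$. By K\H{o}nig's theorem~\cite{Kon}, a bipartite graph of maximum degree at most $\chi$ can be partitioned into $\chi$ matchings. Partition what remains of $H_i$ in this way, and choose one matching $M_i$ uniformly, independently for each $i$. Since $H$ has $(1-o(1))ND$ edges,
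\[
\E|M_i|=(1-o(1))\frac{ND}{q^2\chi}=(1-o(1))\frac Nq.
\]

Our family consists of the $b$-edge paths whose $i$th edge is in $M_i$ for every $i$. They are disjoint, and a given path is included with probability at most $q^{-q}\chi^{-b}\le1/(qD^b)$. Following the matchings from a vertex of $V_0$ either produces such a path or stops at a vertex of some $V_{i-1}$ that is unmatched in $M_i$. Different starting vertices stop at different vertices. The expected number that stop early is therefore at most $\sum_i(N/q-\E|M_i|)=o(N)$. The claim follows from Markov's inequality and the concentration of $|V_0|$ around $N/q$.\qed
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $G$ range over a sequence of $\lambda$-uniform graphs with $\lambda\to0$ and $m/n\to\infty$, in which the source can reach at least $2\sqrt\lambda\,n$ vertices. For every fixed $\eps>0$, these graphs are $\bigl((\rho-\eps)mn,o(1)\bigr)$-hard. Thus every randomized non-adaptive algorithm with $(\rho-\eps)mn$ steps has success probability $o(1)$.
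\end{theorem}

\begin{proof}
Fix $0<\eps<1/24$ and $\delta>0$. It suffices to show that $G$ is eventually $((\rho-6\eps)mn,\delta)$-hard. Take $\alpha$ from Lemma~\ref{lem:track} with parameter $\eps/2$. Fix $b\ge1/\eps$ large enough for Lemma~\ref{lem:walks} and large enough that, with $q=b+1$,
\begin{equation}\label{eq:b}
2q^3b^{-4}/\alpha^2\le\delta/2.
\end{equation}

\smallskip\noindent\emph{The random path.}
Let $T$ consist of the first $t=\lceil2\sqrt\lambda\,n\rceil=o(n)$ vertices found by a search from $s$, including $s$. By uniformity, there is an edge from $T$ to every set of $t$ vertices. Take $U$ from Lemma~\ref{lem:clean} and let $H=G[U\setminus T]$. Then~\eqref{eq:H} holds with $N=(1-o(1))n$ and $D=(1+\sqrt\lambda)m/n$.

Choose a family as in Lemma~\ref{lem:segments}, call its members \emph{segments}, and let $R$ be their number. We may assume that $R=(1+o(1))N/q$. In the exceptional case, which has probability $o(1)$, we output an arbitrary path from $s$.

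A \emph{link} is an edge of $H$ from the last vertex of a segment to the first vertex of a segment. The links form a directed graph on the segments, whose adjacency matrix is a submatrix of $A$. By~\eqref{eq:H}, it eventually satisfies the hypothesis of Lemma~\ref{lem:track}, with $\Delta=DR/N=(1+o(1))D/q$. That lemma gives a random path $Q$ through at least $(1-\eps/2)R$ segments. Expand $Q$ into a path of $H$, and choose an edge from $T$ to one of its first $t$ vertices. Our final path goes from $s$ within $T$ to this edge, crosses it, and follows the rest of the expanded path. It loses at most $t$ links of $Q$, so eventually it has at least $(1-\eps)R+1$ links.

\smallskip\noindent\emph{A list of small sets.}
Fix a sequence $\sigma$ of at most $(\rho-6\eps)mn$ edges. Cut it into $\nu$ blocks of length $\lfloor\eps bND\rfloor$, the last possibly shorter. We have
\begin{equation}\label{eq:length}
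\frac{|\sigma|}{bND}\le(1+o(1))(\rho-6\eps)(1+\eps)R,
\end{equation}
so eventually $\nu\le R/\eps$. The \emph{window} of a block is the part of $\sigma$ that starts where the block starts and has length $\lfloor(\rho-\eps)bND\rfloor$, cut short if $\sigma$ ends. By Lemmas~\ref{lem:walks} and~\ref{lem:segments}, the expected number of segments contained in a window is at most $b^{-4}N/q$. Call a block \emph{crowded} if its window contains more than $\alpha N/(2q)$ segments. Each block is crowded with probability at most $2b^{-4}/\alpha$. By Markov's inequality and~\eqref{eq:b}, at most $\alpha\nu/q^3$ blocks are crowded, except with probability $\delta/2$.

Fix segments for which this holds. Build a list of sets of links by going through the blocks in order.
\begin{itemize}
\item A block that is not crowded contributes one set, consisting of all links that enter a segment contained in its window. By~\eqref{eq:H}, this set has size at most $(\alpha/2+o(1))R\Delta\le\alpha R\Delta$.
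\item A crowded block is cut into pieces of length at most $\alpha R\Delta$, and each piece contributes the set of links that occur in it. Since $R\Delta=(1+o(1))ND/q^2$, eventually $q^3/\alpha$ pieces suffice.
\end{itemize}
The list has at most $2\nu\le2R/\eps$ sets, and it depends only on $\sigma$ and the segments. By Lemma~\ref{lem:track}, it tracks $\eps R/2$ links of $Q$ with conditional probability at most $e^{-R}$.

\smallskip\noindent\emph{Containment implies tracking.}
Suppose that $\sigma$ contains the final path, and fix an occurrence of the path as a subsequence. Call a link of this path, other than the last, \emph{quick} if the next link occurs at most $(\rho-3\eps)bND$ positions later, and \emph{slow} otherwise. By~\eqref{eq:length} and $\rho\le1$, the number of slow links is eventually at most
\[
\frac{|\sigma|}{(\rho-3\eps)bND}\le(1+o(1))(1-3\eps)(1+\eps)R\le(1-2\eps)R.
\]
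So at least $\eps R$ links are quick. The segment that follows a quick link lies within the window of the block in which that link occurs. If this block is not crowded, the link therefore belongs to the set contributed by the block. If the block is crowded, the link belongs to the set of the piece in which it occurs. These sets appear in nondecreasing order, so the list tracks all quick links.

Altogether, $\sigma$ contains the final path with probability at most $o(1)+\delta/2+e^{-\Omega(N)}$, uniformly in $\sigma$. This is eventually at most $\delta$.\qed
\end{proof}

\begin{corollary}
Let $m\le n(n-1)$ with $m/n\to\infty$, and fix $0<\delta<1$. The least number of steps needed for success probability $\delta$ is $(\rho+o(1))mn$, both for the worst graph with $n$ vertices and $m$ edges and for all but an $o(1)$ fraction of these graphs. For the complete graph it is $(\rho+o(1))n^3$. Moreover, $\frac14\le\rho\le\frac13$.
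\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. By Lemma~\ref{lem:random}, almost all of these graphs are $\lambda$-uniform with $\lambda=3\sqrt{n/m}$. Let $t=\lceil2\sqrt\lambda\,n\rceil$. By Lemma~\ref{lem:dfs}, such a graph has a path through all but $2t$ vertices, so all but $3t=o(n)$ vertices can reach at least $t$ vertices. By symmetry, a fixed source has this property in almost every graph, and Theorem~\ref{thm:sharp} applies. The complete graph is the case $m=n(n-1)$. Comparing this case with the algorithm of Bannister and Eppstein~\cite{BanEpp} gives $\rho\le\frac13$, and Lemma~\ref{lem:quarter} gives $\rho\ge\frac14$.\qed
\end{proof}

\section{Conclusions and Open Problems}

The Bellman--Ford bound of $O(mn)$ is optimal for non-adaptive relaxation at every density, even for algorithms that almost always fail. Once the average degree grows, the randomized problem has a sharp threshold at $\rho mn$. In particular, any bound on the randomized leading constant for complete graphs, upper or lower, now holds at all of these densities.

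Our results leave the value of $\rho$ open. The search that approximates it is far too large to carry out. Does formula~\eqref{eq:rho} have a closed form?

When $m/n$ is bounded, we have determined only the order of growth. How does the leading constant depend on the average degree in this range?

Finally, the success probability in Theorem~\ref{thm:all} is exponentially small, whereas Theorem~\ref{thm:sharp} shows only that it tends to zero. Is it exponentially small all the way up to $(\rho-\eps)mn$ steps?

\end{document}
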